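\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\noindent{\bf Proof:}\quad}{\hfill$\Box$\medskip}

\newcommand{\Mh}{\hat M}
\newcommand{\cM}{{\cal M}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cE}{{\cal E}}
\newcommand{\E}{{\rm E}}
\newcommand{\pd}{\partial}
\newcommand{\tmu}{\tilde\mu}
\newcommand{\tsi}{\tilde\sigma}

\begin{document}

\title{Counting labelled graphs of given genus\\ with a single cut}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a simpler proof of the asymptotic formulas of Bender and Gao for
labelled $k$-connected graphs of orientable genus $g$, $k\le3$, and for
2-connected and 3-connected maps. Each connected family is squeezed between
substitutions into one generating function, that of the essentially
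3-connected maps. Its coefficients are sums of products of two binomial
coefficients, and the substitutions are handled by the renewal theorem. The
surface is cut only once, and there is no induction on the genus.
\end{abstract}

\section{Introduction}

The asymptotic number of rooted maps on a fixed surface was found by Bender
and Canfield~\cite{BC86} and refined to vertices and faces by Bender, Canfield
and Richmond~\cite{BCR93}. Graphs are harder to count, because a graph may have
many embeddings. Labelled planar graphs were counted in~\cite{BGW02} in the
2-connected case and in~\cite{GN09} in general. For positive genus the growth
rate is due to McDiarmid~\cite{McD08}. Asymptotic formulas were obtained
independently by Bender and Gao~\cite{BG11} and by Chapuy, Fusy, Gim\'enez,
Mohar and Noy~\cite{CFGMN11}. Both proofs climb through the levels of
connectivity. They carry singular expansions from one level to the next, and
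bound the exceptional objects at successive levels by cutting the surface and
using induction on the genus. Here we prove the two theorems of~\cite{BG11}
with one bound on exceptional objects, which serves all levels, and with no
singularity analysis beyond that behind the known results on planar graphs and
on unrestricted maps.

\begin{defn}[Maps and Graphs]
Let $\Sigma_g$ be the closed oriented surface of genus $g$. A {\em map} of
genus $g$ is a connected multigraph drawn on $\Sigma_g$ so that every face is
an open disc. It is {\em rooted} by choosing a directed edge.
\begin{itemize}
\item A map is {\em 2-connected} if it has no loop and no cut vertex, and
{\em 3-connected} if its graph is simple and 3-connected.
\item {\em Graphs} are simple and labelled. Every graph is 0-connected. The
{\em genus} of a graph is the least $g$ for which it embeds in $\Sigma_g$.
\item Among objects with $n$ vertices and $m$ edges, $\Mh_g(n,m;k)$ counts
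rooted $k$-connected maps of genus $g$, and $G_g(n,m;k)$ counts $k$-connected
graphs that embed in $\Sigma_g$. We put $G_g(n;k)=\sum_mG_g(n,m;k)$ and
$G_{g,k}(x,y)=\sum G_g(n,m;k)x^ny^m/n!$.
\end{itemize}
\end{defn}

\begin{defn}[Curves]
For $r>0$ let $\rho(r)=r^3(2+r)/(1+2r)$. A {\em curve} is a smooth positive
decreasing function $\eta(r)$ for which
$$
\mu=-\frac{d\log\rho}{d\log\eta}
\qquad\mbox{and}\qquad
\sigma^2=\frac{d\mu}{d\log\eta}
$$
are positive. ``Locally uniformly'' means uniformly for $r$ in compact subsets
of $(0,\infty)$.
\end{defn}

The three curves for maps are
$$
\begin{array}{c|c|c|c}
k&\eta_k&\mu_k&\sigma_k^2\\ \hline
\rule{0pt}{16pt}
1&\frac{1+2r}{4(1+r+r^2)^2}&\frac{(1+r)(1+r+r^2)}{r^2(2+r)}
 &\frac{(4+7r+4r^2)(1+2r)(1+r+r^2)}{6r^4(1+r)(2+r)^2}\\[6pt]
2&\frac{4}{(1+2r)(2+r)^2}&\frac{1+r}{r}&\frac{(2+r)(1+2r)}{6r^2(1+r)}\\[6pt]
3&\frac{3}{4r(2+r)}&\frac{3(1+r)}{1+2r}&\frac{3r(2+r)}{2(1+r)(1+2r)^2}
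\end{array}
$$
The constant $t_g>0$ is defined by the fact that there are asymptotically
$t_gm^{5(g-1)/2}12^m$ rooted maps of genus $g$ with $m$ edges~\cite{BC86}.

\begin{thm}[Maps]\label{Thm:maps}
Fix $g\ge0$ and $k\in\{1,2,3\}$, and let
$$
b_k(r)=2\sqrt3\,r^{-6}(1+r)^{3/2}(1+2r)^2(2+r)^{5k/2-5}.
$$
With $r$ determined by $\mu_k(r)=m/n$, we have, locally uniformly as
$n\to\infty$,
$$
\frac{\Mh_g(n,m;k)}{4m}~\sim~
\frac{t_g\,b_k(r)^{g-1}}{4\sigma_k(r)\sqrt{2\pi}}\;
n^{5g/2-4}\rho(r)^{-n}\eta_k(r)^{-m}.
$$
\end{thm}

\begin{thm}[Graphs]\label{Thm:graphs}
Fix $g\ge0$ and $\epsilon>0$. In each of the following cases, almost all of
the graphs counted have genus exactly $g$.
\begin{itemize}
\item[(i)] {\bf(3-connected)} Uniformly for $m/n\in[3/2+\epsilon,3-\epsilon]$,
$$
\frac{G_g(n,m;3)}{n!}~\sim~\frac{\Mh_g(n,m;3)}{4m}.
$$
\item[(ii)] {\bf(2-connected)} Let $\alpha,\beta,\rho_2,\lambda_2,\mu,\sigma$
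be the functions of $t\in(0,1)$ recalled from~\cite{BGW02} in
Section~\ref{Sec:graphs}, and put
$$
B(t)=\frac{8}{9(1+t)(1-t)^6}\left(\frac{\beta(t)}{\alpha(t)}\right)^{5/2}.
$$
Uniformly for $\mu(t)=m/n\in[1+\epsilon,3-\epsilon]$,
$$
\frac{G_g(n,m;2)}{n!}~\sim~\frac{t_g\,B(t)^{g-1}}{4\sigma(t)\sqrt{2\pi}}\;
n^{5g/2-4}\rho_2(t)^{-n}\lambda_2(t)^{-m}.
$$
\item[(iii)] {\bf(vertices only)} For $0\le k\le3$,
$$
\frac{G_g(n;k)}{n!}~\sim~\alpha_k\beta_k^g\,t_g\,n^{5g/2-7/2}x_k^{-n},
$$
where $\alpha_k=1/(4\beta_k)$ for $k\ge1$, $\alpha_0\doteq3.77616\cdot10^{-6}$,
and
$$
\begin{array}{lll}
x_3\doteq0.04751,&x_2\doteq0.03819,&x_1=x_0\doteq0.03673,\\
\beta_3\doteq1.03622\cdot10^5,&\beta_2\doteq7.61501\cdot10^4,&
\beta_1=\beta_0\doteq6.87305\cdot10^4.
\end{array}
$$
Exact expressions are given in Sections~\ref{Sec:graphs} and~\ref{Sec:all}.
\end{itemize}
\end{thm}

\noindent{\bf Remark (Constants)}.
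Multiplying out Theorem~\ref{Thm:maps} gives the form in which it appears
in~\cite{BG11}. Our exact constants agree with theirs, but three decimals differ
from those in the arXiv version. The value $1.48590\cdot10^5$ printed there for
$\beta_3$ is the value of $b_3$ where $\lambda_2=1$, rather than where
$\eta_3=1$. The values of $\beta_1$ and $\alpha_0$ differ slightly; ours are
those forced by the planar constants of~\cite{GN09}.

\smallskip\noindent{\bf Remark (What Is Assumed)}.
Apart from textbook results, we use three things, each stated where it is
needed. They are the planar case, the enumeration of unrestricted
maps~\cite{BCR93,AG99,Gao10}, and the unique embedding theorem of Robertson and
Vitray~\cite{RV90}. The proof in~\cite{BG11} rests on the same three, though
not on the refinement~\cite{AG99}. We use no result of~\cite{BG11}
or~\cite{CFGMN11}.

\smallskip\noindent{\bf Remark (Sources of the Method)}.
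Passing to cores and cutting along a short cycle go back
to~\cite{BW88,BGR94,BGRW96} and underlie both earlier proofs. The cap in
Section~\ref{Sec:FW} is adapted from~\cite{BG11}, and the use of unrooted maps
from~\cite{CFGMN11}. Irreducibility in the universal cover of a punctured
surface appears in~\cite{Budd22}, and the planar case of our Lagrange inversion
in~\cite{MS68,BW88a}. Critical substitutions are treated as random walks
in~\cite{Stu22}, and \cite{Stu26} has a summation lemma close to our
Lemma~\ref{Lem:sums}. In Lemma~\ref{Lem:sub} we obtain a central limit theorem
as in~\cite{Ben73} and make it local by a smoothness argument as
in~\cite{McDon79}. What seems new is the single squeeze for all connectivities,
the exact count of the cut surfaces by differentiation, and the use of these
elementary tools in positive genus.

\medskip
The sections are arranged as follows.
\begin{description}
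\item[Section~\ref{Sec:cores}:] Every map of positive genus is built from a
core. We count cores, up to a factor that is identified later.
\item[Section~\ref{Sec:tools}:] We show how the asymptotics behave under
substitution.
\item[Section~\ref{Sec:FW}:] Almost all cores have large face-width.
\item[Section~\ref{Sec:maps}:] We identify the missing factor and obtain
Theorem~\ref{Thm:maps}.
\item[Sections~\ref{Sec:graphs} and~\ref{Sec:all}:] Substituting planar graphs
into cores gives Theorem~\ref{Thm:graphs}.
\end{description}

\section{Enumerating Cores}\label{Sec:cores}

\begin{defn}[Quadrangulations]
The {\em quadrangulation} $\phi(\cM)$ of a map $\cM$ has a black vertex for each
vertex of $\cM$, a white vertex in each face, and an edge for each corner. Its
faces are quadrangles, one for each edge of $\cM$. In positive genus, the
{\em face-width} of $\cM$ is half the length of a shortest non-contractible
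cycle of $\phi(\cM)$.
\end{defn}

\begin{defn}[Cores]
Let $g>0$ or $(g,j)=(0,2)$. A {\em $(g,j)$-map} is a map $\cM$ of genus $g$
with an ordered list of $j$ distinct marked edges.
\begin{itemize}
\item Puncture the faces of $\phi(\cM)$ that belong to marked edges. The
universal cover of the punctured surface is a plane, and we call the lift of
$\phi(\cM)$ the {\em cover} of $\cM$. It is a locally finite bipartite plane
graph whose bounded faces are the lifts of the unmarked quadrangles.
\item $\cM$ is a {\em core} if its cover has no 2-cycle and the interior of
each 4-cycle of its cover is a single face.
\item A {\em plane network} is a rooted 2-connected planar map with at least two
edges, from which the root edge has been deleted. The ends of that edge are its
{\em poles}.
\end{itemize}
\end{defn}

\begin{lemma}\label{Lem:core}
Every $(g,j)$-map arises from a unique core, in a unique way, by the following
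two steps.
\begin{itemize}
\item[(1)] Replace each unmarked edge by a plane network.
\item[(2)] Insert a rooted planar map, possibly a single vertex, in each corner.
\end{itemize}
\end{lemma}

\begin{proof}
We use the classical correspondence between 2-connected planar maps and planar
quadrangulations without multiple edges~\cite{MS68}. In terms of $\phi$,
step~(1) fills the unmarked faces with planar quadrangulations having no
2-cycle. Step~(2) opens some edges into 2-cycles and fills these with arbitrary
planar quadrangulations.

Let $d$ be 2 or 4, and suppose the cover has no cycle shorter than $d$. Call the
set of faces inside a $d$-cycle a {\em disc}. There are finitely many discs up to
deck transformations, so each lies in a maximal one. For a finite nonempty set
$A$ of bounded faces, let $\pd A$ be the set of edges with exactly one side in
$A$. This is a nonempty graph with even degrees. Hence $|\pd A|\ge d$, with
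equality only if $A$ is a disc. If two discs $A,A'$ have a common face, then
$$
|\pd(A\cup A')|\le|\pd A|+|\pd A'|-|\pd(A\cap A')|\le d,
$$
so $A\cup A'$ is a disc. When $d=2$, the same is true if they have only a common
edge. Thus maximal discs have disjoint interiors, and disjoint edge sets when
$d=2$. A nontrivial deck transformation has no fixed point and so preserves no
disc. The interiors of the maximal discs therefore project injectively to the
surface.

Take $d=2$ and collapse each maximal disc to an edge. No 2-cycle remains in the
cover. Then take $d=4$ and empty each maximal disc. The result is a core.

Conversely, start from a core and carry out the two steps. Step~(1) adds no edge
between old vertices, so it creates no 2-cycle. In either step, each filled
region lies in a maximal disc, so the boundary of a maximal disc consists of
(copies of) old edges. The old cover had no nonfacial 4-cycle in step~(1), and
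no 2-cycle in step~(2). Hence the maximal discs are exactly the filled regions,
and the procedure above undoes the two steps.
\end{proof}

\begin{lemma}\label{Lem:conn}
Let $g>0$ and $j=0$.
\begin{itemize}
\item[(a)] For a 2-connected map, step~(2) is trivial. A 3-connected map is a
core.
\item[(b)] A core of face-width at least 3 is 3-connected.
\end{itemize}
\end{lemma}

\begin{proof}
(a) A nontrivial insertion creates a loop or a cut vertex. Suppose that a
3-connected map uses a network other than a single edge. Since the map is simple,
this network has a vertex other than its poles. The poles do not separate the
map, so no vertex lies outside the network. By simplicity again, the core is
then a single edge, a loop or a 2-cycle, and none of these has positive genus.

(b) Cycles of length at most 4 in the quadrangulation are contractible, so they
lift to the cover. Hence there is no 2-cycle and every 4-cycle bounds a face.
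There is no $K_{2,3}$, because its lift would have a vertex inside a 4-cycle.
Split the edges of the core into two nonempty classes that share at most two
vertices. The corners between the classes form a nonempty subgraph of the
quadrangulation with even degrees and at most two black vertices. It must be a
4-cycle. So two vertices are shared, and one class is a single edge. Since the
core has at least three vertices and positive genus, it has at least four edges,
and it follows that it is simple and 3-connected.
\end{proof}

Unrooted maps are counted with weight $1/|{\rm Aut}|$, so that rooting multiplies
the count by $2m$. Let $U_g(x,y)$ count maps of genus $g$ by vertices and edges.
Let $S_{g,j}(x,y)$ count $(g,j)$-cores by vertices and unmarked edges, and put
$S_g=S_{g,0}$.

We now quote the generating functions for unrestricted maps. Define power series
$r,s$ in $xy_1$ and $y_1$, without constant terms, by
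$$
x=\frac{r(2+r)}{s(2+s)},\qquad y_1=\frac{s(2+s)}{4(1+r+s)^2},
$$
and write $U_g=U_g(x,y_1)$ and $\theta=y_1\pd/\pd y_1$. Then~\cite{Arq87,BCR93}
$$
2\theta U_0=xQ,\qquad\mbox{where}\quad Q=\frac{2r+2s-rs}{(2+r)(2+s)}.
$$
Put $p=r/(2+2r+2s)$ and $q=s/(2+2r+2s)$, so that $xy_1=p(1-p-2q)$ and
$y_1=q(1-2p-q)$. For $g>0$ there is a polynomial $P_g$ of total degree at most
$6g-6$ such that
\begin{equation}\label{AG}
2\theta U_g=y_1^{2g-2}\,
\frac{pq(1-p-q)P_g(p,q)}{\bigl((1-2p-2q)^2-4pq\bigr)^{5g-3}}.
\end{equation}
This is the theorem of~\cite{BCR93} as sharpened in~\cite{AG99}; see
also~\cite[Theorem~1.3]{AL20}.

A map has two corners per edge, so step~(2) replaces $y_1$ by $y_2=y_1(1+Q)^2$.
Let $y_3$ count plane networks, with $x$ marking vertices other than the poles
and $y_2$ marking edges. Decomposing a planar map at its root
block~\cite{Tut63} gives
\begin{equation}\label{block}
Q=y_2(1+x+xy_3).
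\end{equation}
Consequently
$$
y_2=\frac{4s}{(2+r)^2(2+s)},\qquad y_3=\frac{s(4-rs)}{4(2+r)},
$$
and Lemma~\ref{Lem:core} says that
\begin{equation}\label{US}
y_1^j\,\frac{\pd^jU_g}{\pd y_1^j}=y_2^j\,S_{g,j}(x,y_3).
\end{equation}
When $s=1/r$ we have $x=\rho(r)$ and $y_k=\eta_k(r)$. For $k=1,2$ we write
$y_3=W_k(x,y_k)$; these series have nonnegative coefficients. Differentiation
gives
\begin{gather}
\theta=\frac{1+r+s}{2(1-rs)}
\left(r(2+r)(1+s)\frac{\pd}{\pd r}+s(2+s)(1+r)\frac{\pd}{\pd s}\right),
\label{theta}\\
\theta\log y_2=1+r+s,\qquad
\theta\log y_3=\frac{(1+r+s)(2+r)(2+s)}{4-rs}.\label{dlog}
\end{gather}

Let $\cR$ be the ring generated over $\mathbb Q$ by $r$, $s$, $2+r$, $2+s$,
$4-rs$ and their inverses, and let $\cR_k=(1-rs)^{-k}\cR$. Note that $x$, $y_2$
and $y_3$ are units of $\cR$. By (\ref{theta}) and~(\ref{dlog}), both $\theta$
and $y_3\pd/\pd y_3$ map $\cR$ into $\cR_1$ and $\cR_k$ into $\cR_{k+2}$. Since
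$(1-2p-2q)^2-4pq=(1-rs)/(1+r+s)^2$, counting powers of $1+r+s$ in~(\ref{AG})
shows that
\begin{equation}\label{order}
\theta U_g\in(1+r+s)\,\cR_{5g-3}\qquad(g>0).
\end{equation}

\begin{lemma}\label{Lem:binom}
Let $H\in\cR_k$ with $k\ge1$. There is a continuous function $h$ such that,
locally uniformly for $\mu_3(r)=m/n$,
$$
[x^ny_3^m]\,H=(h(r)+o(1))\,n^{(k-3)/2}\rho(r)^{-n}\eta_3(r)^{-m}.
$$
\end{lemma}

\begin{proof}
Put $z=rs$, $u=r(2+s)/(4-z)$ and $v=s(2+r)/(4-z)$. Then
$$
u=xy_3(1+v)^2,\qquad v=y_3(1+u)^2,\qquad z=\frac{4uv}{(1+u)(1+v)}.
$$
Also $r=2u/(1+v)$ and $2+r=2(1+u)(1-z/4)$, and similarly for $s$. By linearity
we may assume that
$$
H=u^av^b(1+u)^c(1+v)^d(1-z/4)^e(1-z)^{-k}
$$
with integer exponents. Let $i=n$ and $j=m-n$, so that $i/j$ stays in a compact
subset of $(1/2,2)$. In the two-variable Lagrange formula~\cite{Good60} the
Jacobian factor is $1-z$. Hence
$$
[x^ny_3^m]\,H=[u^iv^j]\,(1-z)H(1+u)^{2j}(1+v)^{2i}=\sum_{l\ge0}f_lT_l,
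$$
where $\sum f_lz^l=(1-z/4)^e(1-z)^{1-k}$ and
$$
T_l=4^l\binom{2j+c-l}{i-a-l}\binom{2i+d-l}{j-b-l}.
$$
The numbers $u_0=i/(2j-i)$ and $v_0=j/(2i-j)$ are the values of $u$ and $v$ at
$s=1/r$. By Stirling's formula, $nT_0$ is asymptotic to a continuous function of
$r$ times
$$
(1+u_0)^{2j}u_0^{-i}(1+v_0)^{2i}v_0^{-j}=\rho(r)^{-n}\eta_3(r)^{-m}.
$$
As long as $T_l\ne0$,
$$
\frac{T_{l+1}}{T_l}=\left(1-\frac{l+2a+d}{2i+d-l}\right)
\left(1-\frac{l+2b+c}{2j+c-l}\right).
$$
Therefore $T_l\sim T_0\exp(-(1/i+1/j)l^2/4)$ for $l=O(\sqrt n)$, and
$T_l=O(T_0e^{-\delta l^2/n})$ for all $l$ and some $\delta>0$. If $k=1$, then
$\sum f_l$ converges absolutely and $\sum f_lT_l/T_0$ tends to it. If $k\ge2$,
then $f_l$ is asymptotic to a constant times $l^{k-2}$, so
$n^{-(k-1)/2}\sum f_lT_l/T_0$ is a Riemann sum for a constant times
$\int_0^\infty w^{k-2}\exp(-(n/i+n/j)w^2/4)\,dw$.
\end{proof}

All our bivariate estimates have the following shape.

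\begin{defn}[Type]
Let $\eta$ be a curve, $a$ a real number and $c(r)\ge0$ a continuous function. A
series $F=\sum f_{n,m}x^ny^m$ with nonnegative coefficients has
{\em type $(\eta,a,c)$} if
\begin{itemize}
\item[(T1)] $F(\rho(r),y)<\infty$ whenever $0<y<\eta(r)$;
\item[(T2)] locally uniformly for $\mu(r)=m/n$, as $n\to\infty$,
$$
f_{n,m}\,\rho(r)^n\eta(r)^m=\frac{c(r)+o(1)}{\sigma(r)\sqrt{2\pi}}\;n^{a-3/2}.
$$
\end{itemize}
We write $F\preceq F'$ if $F'-F$ has nonnegative coefficients, and we put
$a_g=5(g-1)/2$.
\end{defn}

\begin{thm}[Cores]\label{Thm:cores}
For $g>0$, $S_g$ has type $(\eta_3,a_g,c_g)$ for some function $c_g$. For
$k=1,2$, the series $Q$ in the variables $x,y_k$ satisfies (T1) for $\eta_k$,
and at $(\rho,\eta_k)$ we have
\begin{equation}\label{Wk}
W_k=\eta_3,\qquad
\frac{\pd\log W_k}{\pd\log y_k}=\frac{\mu_k}{\mu_3}\,(2+r)^{3-k}.
\end{equation}
\end{thm}

\begin{proof}
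By (\ref{US}), (\ref{dlog}) and~(\ref{order}),
$y_3\,\pd S_g/\pd y_3=\theta U_g/\theta\log y_3\in\cR_{5g-3}$. So
Lemma~\ref{Lem:binom} gives~(T2).

Fix $x=\rho(r_0)$ and follow the arc $r(2+r)=xs(2+s)$ from $s=0$ to $s=1/r_0$,
where $rs$ first reaches 1. Each $y_k$ is an analytic function of $s$. Its
derivative is $1/2$ at $s=0$ and is positive for $0<rs<1$, by (\ref{theta})
and~(\ref{dlog}). Hence $r$ and $s$ are analytic functions of $y_k$ on
$[0,\eta_k(r_0))$. The series $S_g(x,y_3)$, $Q$ and $W_k$ therefore have no
singularities on the corresponding intervals. Their coefficients are
nonnegative, so they converge there by Pringsheim's theorem. Monotone
convergence and~(\ref{dlog}) give~(\ref{Wk}).
\end{proof}

\section{Three Technical Lemmas}\label{Sec:tools}

\begin{lemma}\label{Lem:sums}
Let $F$ have type $(\eta,a,c)$ and put $f(n,m)=f_{n,m}\rho(r)^n\eta(r)^m$. The
following hold locally uniformly in $r$.
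\begin{itemize}
\item[(a)] $\sum_mf(n,m)=(c+o(1))n^{a-1}$ and
$\sum_nf(n,m)=(c\mu^{-a}+o(1))m^{a-1}$.
\item[(b)] $f(n,m)=m^{a-3/2}\bigl(\Phi((m-\mu n)/\sqrt m)+o(1)\bigr)$ uniformly
in $n$ as $m\to\infty$, where
$\Phi(w)=c\mu^{3/2-a}e^{-\mu w^2/2\sigma^2}/(\sigma\sqrt{2\pi})$.
\end{itemize}
\end{lemma}

\begin{proof}
Use $\tau=\log\eta$ as the parameter and put $\psi(\tau)=-\log\rho$, so that
$\psi'=\mu$ and $\psi''=\sigma^2$. Moving from $\tau'$ to $\tau$ multiplies
$\rho^n\eta^m$ by $e^{-I}$, where
$$
I=n\bigl(\psi(\tau)-\psi(\tau')\bigr)-m(\tau-\tau').
$$
Fix a small $\delta>0$. If $|m/n-\mu|\le\delta$, choose $\tau'$ with
$\psi'(\tau')=m/n$ and apply (T2) at $\tau'$. By Taylor's theorem,
$$
I=\frac{(m-\mu n)^2}{2\sigma^2n}\,\bigl(1+O(|m/n-\mu|)\bigr).
$$
If $|m/n-\mu|>\delta$, choose $\psi'(\tau')=\mu\pm\delta/2$, on the same side of
$\mu$ as $m/n$. By convexity,
$I\ge(\tau'-\tau)(m-n\psi'(\tau'))\ge\delta'(n+m)$ for some $\delta'>0$.
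Condition (T1) at $\tau'$ gives $f(n,m)=O(e^{\epsilon m-I})$ for every
$\epsilon>0$, so $f(n,m)$ is exponentially small in $n+m$. The same two values
of $\tau'$ serve for all nearby $\tau$. This proves~(b), and (a) follows by
dominated convergence.
\end{proof}

\begin{lemma}\label{Lem:renew}
Let $Z_1,Z_2,\dots$ be independent positive integers with
$\Pr(Z_i=k)=\pi_k$, where $\pi_1>0$ and $\pi_k=O(k^{-5/2})$. Put $\nu=\E Z_1$
and $H_m=Z_1+\dots+Z_m$. Fix $\epsilon>0$ and $a\ge-1/2$, and call $m\ge1$
{\em typical} if $|m-M/\nu|\le\epsilon M$. As $M\to\infty$,
\begin{itemize}
\item[(a)] $\sum_{m\ {\rm atypical}}m^{a-1}\Pr(H_m=M)=o(M^{a-1})$;
\item[(b)] if $f_m=(c+o(1))m^{a-1}$, then
$\sum_mf_m\Pr(H_m=M)=(c\nu^{-a}+o(1))M^{a-1}$.
\end{itemize}
These estimates are uniform if the $\pi_k$ depend continuously on a parameter in
a compact set and the hypotheses hold uniformly.
\end{lemma}

\begin{proof}
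The events $H_m=M$ are disjoint, and are empty for $m>M$. Let $\cE$ be their
union over atypical $m$. Since $H_m$ is increasing, the weak law of large numbers
gives $\Pr(\cE)\to0$. It is enough to prove (a) for $a=-1/2$. By symmetry,
$$
M^2\Pr(H_m=M)=m\,\E[Z_1^2;H_m=M]+m(m-1)\,\E[Z_1Z_2;H_m=M].
$$
Multiply by $m^{-3/2}$ and sum over atypical $m$. The second terms contribute at
most $M^{1/2}\E[Z_1Z_2;\cE]=o(M^{1/2})$. The first terms contribute at most
$$
\sum_{k\le M}k^2\pi_k\,e(M-k),\qquad\mbox{where}\quad
e(l)=\sum_mm^{-1/2}\Pr(H_{m-1}=l).
$$
This is also $o(M^{1/2})$, because $k^2\pi_k=O(k^{-1/2})$ and $e(l)\to0$.
So (a) holds. Part~(b) follows on letting $\epsilon\to0$, using the renewal
theorem $\sum_m\Pr(H_m=M)\to1/\nu$.

For uniformity, the only point to check is the renewal theorem, and we recall
its proof~\cite{EFP49}. The series $R(y)=\sum_{k\ge0}\Pr(Z_1>k)y^k$ has no zero
in $|y|\le1$. By Wiener's lemma $1/R$ has summable coefficients, and
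$\sum_m\Pr(H_m=M)$ is their $M$th partial sum. As the parameter varies, $R$ and
hence $1/R$ range over compact subsets of $\ell^1$. So the partial sums tend
uniformly to $1/R(1)=1/\nu$.
\end{proof}

\begin{lemma}\label{Lem:sub}
Let $F$ have type $(\eta,a,c)$ with $a\ge0$. Let $\lambda$ be another curve, with
functions $\tmu$ and $\tsi$. Let $D=\sum_{k\ge1}\sum_{j\le k}d_{j,k}x^jy^k$ have
nonnegative coefficients, with $d_{0,1}>0$. Suppose that $D(\rho,\lambda)=\eta$
and that, locally uniformly,
\begin{equation}\label{tail}
\lambda^k\,[y^k]D(\rho,y)=O(k^{-5/2}).
\end{equation}
Let $\xi$ and $\nu$ be the values of $xD_x/D$ and $yD_y/D$ at $(\rho,\lambda)$.
Then $F(x,D(x,y))$ has type $(\lambda,a,c\kappa^a)$, where
$$
\kappa=\frac{\tmu}{\mu\nu}=\frac1{1+\mu\xi}.
$$
\end{lemma}

\begin{proof}
Differentiating $D(\rho,\lambda)=\eta$ term by term, as (\ref{tail}) permits,
gives $\xi-\nu/\tmu=-1/\mu$. So the two expressions for $\kappa$ agree.
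Condition (T1) is clear. Let $(Y_i,Z_i)$ be independent pairs, equal to $(j,k)$
with probability $d_{j,k}\rho^j\lambda^k/\eta$. In the notation of the last two
lemmas,
\begin{equation}\label{gamma}
\gamma_M(N):=\rho^N\lambda^M[x^Ny^M]F(x,D)
=\sum_m\E\bigl[f(N-Y_1-\dots-Y_m,\,m);\,H_m=M\bigr].
\end{equation}
To prove (T2) we may let $M\to\infty$ along a sequence on which $r$ converges.

\smallskip\noindent{\bf Total mass:}
Put $A=c(\mu\nu)^{-a}$. Lemmas \ref{Lem:sums}(a) and~\ref{Lem:renew}(b) give
\begin{equation}\label{mass}
\sum_N\gamma_M(N)=(A+o(1))M^{a-1},
\end{equation}
locally uniformly in $r$.

\smallskip\noindent{\bf Central limit:}
As a function of $\log\rho$, the first two derivatives of $\log\lambda$ are
$-1/\tmu$ and $-\tsi^2/\tmu^3$. For fixed real $\omega$, apply (\ref{mass}) at
the point where $\log\rho$ is larger by $\omega/\sqrt M$. This gives
$$
\sum_N\gamma_M(N)\,e^{\omega(N-M/\tmu)/\sqrt M}
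=(A+o(1))M^{a-1}e^{\omega^2\tsi^2/2\tmu^3}.
$$
Let $X$ be normal with mean 0 and variance $\tsi^2/\tmu^3$. By the continuity
theorem for moment generating functions (or trivially, if $A\to0$), for each
$\delta>0$,
\begin{equation}\label{clt}
\sum_{|N-M/\tmu|\le\delta\sqrt M}\gamma_M(N)
=\bigl(A\Pr(|X|\le\delta)+o(1)\bigr)M^{a-1}.
\end{equation}

\smallskip\noindent{\bf Smoothness:}
Let $|h|\le\delta\sqrt M$, and take $\epsilon=1/(2\nu)$ in
Lemma~\ref{Lem:renew}. By Lemma~\ref{Lem:sums}(b),
$\sup_n|f(n+h,m)-f(n,m)|$ is $(O(\delta)+o(1))M^{a-3/2}$ for typical $m$, and is
$O(m^{a-3/2})$ for all $m$. Use this in~(\ref{gamma}), together with
Lemma~\ref{Lem:renew}(a) for the exponent $a-1/2$. We obtain
$$
\gamma_M(N+h)-\gamma_M(N)=(O(\delta)+o(1))M^{a-3/2}.
$$

Now suppose $N=M/\tmu$. Dividing (\ref{clt}) by its number of terms and letting
$\delta\to0$ gives
$$
\gamma_M(N)=\frac{A\tmu^{3/2}+o(1)}{\tsi\sqrt{2\pi}}\,M^{a-3/2}
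=\frac{c\kappa^a+o(1)}{\tsi\sqrt{2\pi}}\,N^{a-3/2},
$$
which is (T2).
\end{proof}

\section{Face Widths of Cores}\label{Sec:FW}

Fix $g>0$. Call a $(g,0)$-core {\em wide} if its face-width is at least $2g+3$,
and {\em narrow} otherwise. Let $E_g(x,y)$ count isomorphism classes of narrow
cores by vertices and edges, each class with weight~1.

\begin{thm}[Narrow Cores]\label{Thm:fw}
$E_g$ has type $(\eta_3,a_g,0)$.
\end{thm}

\begin{proof}
Condition (T1) holds because $E_g\preceq2y\,\pd S_g/\pd y$.

Let $\cK$ be a narrow core, and cut $\phi(\cK)$ along a non-contractible cycle
$C$ of length $2\ell\le4g+4$. This leaves either one piece of genus $g-1$ with
two holes, or two pieces of positive genera $h$ and $g-h$ with one hole each.
Cap each hole as follows. If its boundary is $w_1\cdots w_{2\ell}$, add a cycle
$w'_1\cdots w'_{2\ell}$, the {\em rungs} $w_iw'_i$, and a white vertex $o$ joined
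to the $\ell$ black vertices $w'_i$. Mark one of the faces at $o$.

We claim that each capped piece is the quadrangulation of a core. The lifts of
$C$ to the cover of $\cK$ are disjoint lines. The closure $V$ of a suitable
region between them is the universal cover of the uncapped piece. A punctured
cap is an annulus, so the cover of the capped piece is $V$ with a strip attached
along each boundary line $\cdots w_0w_1\cdots$. The strip consists of a path
$\cdots w'_0w'_1\cdots$, the rungs, and copies of $o$, each joined to its own
block of $\ell$ consecutive black vertices of the path. Consider a cycle of
length at most~4.
\begin{itemize}
\item If it lies in $V$, it bounds a face, because $\cK$ is a core.
\item If it avoids $V$, it has the form $o\,w'_iw'_{i+1}w'_{i+2}$ and bounds a
face.
\item Otherwise it uses two rungs of one strip and at least one more edge on
each side of them. So it is $w_iw'_iw'_{i+1}w_{i+1}$, which bounds a face.
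\end{itemize}
This proves the claim.

Cutting and capping adds $3\ell$ black vertices and $6\ell-2$ unmarked faces.
Given the marked pieces, there are boundedly many ways to remove the caps and
reglue. A map with a marked edge has at most two automorphisms. Hence $E_g$ is
bounded coefficientwise by a constant times
$$
J(x,y)=\sum_{\ell=1}^{2g+2}x^{-3\ell}y^{2-6\ell}
\Bigl(S_{g-1,2}+\sum_{h=1}^{g-1}S_{h,1}S_{g-h,1}\Bigr).
$$
These series are known exactly. At $y=y_3$, equation~(\ref{US}) gives
$$
S_{h,1}=\theta U_h/y_2,\qquad S_{g-1,2}=(\theta-1)\theta U_{g-1}/y_2^2.
$$
If $g>1$, then $J(x,y_3)\in\cR_{5g-6}$ by~(\ref{order}). If $g=1$, then
$J(x,y_3)\in\cR$, because $2\theta U_0=xQ$ and, by~(\ref{dlog}),
$\theta Q=(1+Q)(r+s)/2$. In both cases $y_3\,\pd J/\pd y_3\in\cR_{5g-4}$. By
Lemma~\ref{Lem:binom},
$$
\rho^n\eta_3^m\,[x^ny^m]E_g=O(n^{5g/2-9/2})=o(n^{a_g-3/2}),
$$
as required.
\end{proof}

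\section{Proof of Theorem~\ref{Thm:maps}}\label{Sec:maps}

The case $k=1$ is known for all $g\ge0$. By~\cite{BCR93} and~\cite{Gao10}, the
number of rooted maps of genus $g$ with $i$ vertices and $j$ faces is
asymptotic to
$$
t_g(r)\,(ij)^{5g/4-3/2}(\rho\eta_1)^{-i}\eta_1^{-j},
$$
locally uniformly for $j/i=\mu_1(r)-1$, where
$$
t_g(r)=\frac{r^3(1+2r)(2+r)\,t_g}{32\sqrt{\pi(4+7r+4r^2)}\,(1+r+r^2)^{7/2}}
\left(\frac{32\sqrt3\,(1+r+r^2)^4(1+r)^{3/2}}
{r^{7/2}(2+r)^{5/4}(1+2r)^{5/4}}\right)^{g}.
$$
Setting $n=i$ and $m=i+j+2g-2$ gives the stated formula. The two definitions of
$r$ differ by $O(1/n)$, which is harmless because $\rho^{-n}\eta_1^{-m}$ is
stationary in $r$.

The case $g=0$ is also known. There are
$$
\frac{(2i+j-2)!\,(2j+i-2)!}{i!\,j!\,(2i-1)!\,(2j-1)!}
\qquad\mbox{and}\qquad
\frac{1+o(1)}{3^5ij}\binom{2i}{j+3}\binom{2j}{i+3}
$$
rooted 2-connected~\cite{BT64} and 3-connected~\cite{BW88a} planar maps with
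$i+1$ vertices and $j+1$ faces, the second estimate being uniform as
$i+j\to\infty$. Stirling's formula and $t_0=2/\sqrt\pi$ give the stated forms.

In particular, for $k=1,2$ the series $xQ$ in the variables $x,y_k$ has a type
with curve $\eta_k$ and exponent $a=-3/2$. By~(\ref{block}),
$xy_kW_k\preceq Q$. Lemma~\ref{Lem:sums}(a) now shows that $W_k$
satisfies~(\ref{tail}). By~(\ref{Wk}), Lemma~\ref{Lem:sub} applies with $D=W_k$,
$\eta=\eta_3$, $\lambda=\eta_k$ and $\kappa=(2+r)^{k-3}$.

Let $g>0$. Then $U_g=S_g(x,W_1)$ has type $(\eta_1,a_g,c_g(2+r)^{-2a_g})$.
Comparison with the case $k=1$ gives $c_g(2+r)^{-2a_g}=t_gb_1^{g-1}/2$, that is,
\begin{equation}\label{cg}
c_g=t_g\,b_3^{g-1}/2.
\end{equation}
Let $U_{g,k}$ count unrooted $k$-connected maps of genus $g$. Replacing edges by
plane networks preserves 2-connectivity, so Lemmas~\ref{Lem:core}
and~\ref{Lem:conn} give
$$
S_g-E_g\preceq U_{g,3}\preceq S_g,\qquad
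(S_g-E_g)(x,W_2)\preceq U_{g,2}\preceq S_g(x,W_2).
$$
By Theorems~\ref{Thm:cores} and~\ref{Thm:fw} and Lemma~\ref{Lem:sub}, $U_{g,k}$
has type $(\eta_k,a_g,t_gb_k^{g-1}/2)$ for $k=2,3$. This is
Theorem~\ref{Thm:maps}.

\section{From cores to 3-connected and 2-connected graphs}\label{Sec:graphs}

\begin{defn}[Planar networks]
A {\em planar network} is a connected graph with two unlabelled poles which is
2-connected and planar once the poles are made adjacent. A single edge counts as
2-connected. The exponential generating function $D(x,y)$ counts planar networks
by edges and by vertices other than the poles. The series
$P(x)=x\,\pd G_{0,1}(x,1)/\pd x$ counts rooted connected planar graphs.
\end{defn}

Here are the planar results that we need from~\cite{BGW02}, with a misprint
corrected as in~\cite{GN09}. Put $t=1/(1+2r)$ and $\rho_2(t)=\rho(r)$, and let
\begin{align*}
\alpha(t)&=144+592t+664t^2+135t^3+6t^4-5t^5,\\
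\beta(t)&=3t(1+t)(400+1808t+2527t^2+1155t^3+237t^4+17t^5),\\
\lambda_2(t)&=\frac{1+2t}{(1+3t)(1-t)}
\exp\left(-\frac{t^2(1-t)(18+36t+5t^2)}{2(3+t)(1+2t)(1+3t)^2}\right)-1.
\end{align*}
As a function of $r$, $\lambda_2$ is a curve. Its functions $\mu$ and $\sigma$
are those in Theorem~\ref{Thm:graphs}(ii), and $\mu$ has range $(1,3)$. That part
of the theorem holds for $g=0$. We have
\begin{equation}\label{DG}
x^2(1+D)=2(1+y)\,\pd G_{0,2}/\pd y,
\end{equation}
and at $(\rho_2,\lambda_2)$,
\begin{equation}\label{Dval}
D=\frac{3t^2}{(1-t)(1+3t)}=\eta_3(r),\qquad
\frac{xD_x}{D}=\frac{16(1-t^2)(1+2t)^2(18+6t+t^2)}{\beta(t)}.
\end{equation}

By (\ref{DG}) and~(\ref{Dval}), $G_{0,2}$ satisfies (T1), so it has type
$(\lambda_2,a_0,t_0B^{-1}/4)$. Lemma~\ref{Lem:sums}(a) and~(\ref{DG}) then show
that $D$ satisfies~(\ref{tail}). Thus Lemma~\ref{Lem:sub} applies to $D$, with
$\eta=\eta_3$ and $\lambda=\lambda_2$. Since $\mu_3=3(1+t)/2$ and
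$b_3=8\sqrt3\,(1+t)^{3/2}(1+3t)^{5/2}(1-t)^{-6}$, we find
from~(\ref{Dval}) that
\begin{equation}\label{kappa}
\kappa=\frac{\beta(t)}{3(1+t)(1+3t)\alpha(t)},\qquad b_3\kappa^{5/2}=B(t).
\end{equation}

Let $\Gamma_{g,k}(x,y)$ be the exponential generating function of $k$-connected
graphs of genus exactly $g$. For $g>0$, let $T_g(x,y)$ be that of the graphs
underlying wide cores. These graphs are simple and 3-connected by
Lemma~\ref{Lem:conn}(b). Robertson and Vitray~\cite{RV90} proved that a
3-connected graph embedded in $\Sigma_g$ with face-width at least $2g+3$ has
genus $g$ and has no other embedding in $\Sigma_g$, apart from the mirror image.
So each labelled graph counted by $T_g$ comes from exactly two labelled wide
cores, and $S_g-E_g\preceq2T_g\preceq S_g$. By (\ref{cg}) and
Theorem~\ref{Thm:fw},
\begin{equation}\label{Ttype}
T_g\mbox{ and }T_g+E_g\mbox{ both have type }(\eta_3,a_g,t_gb_3^{g-1}/4).
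\end{equation}

The next lemma takes the place of separate face-width arguments for graphs. Its
point is that narrow cores may have loops and multiple edges, so they also
account for the graphs whose genus is spread over several 3-connected components
or blocks.

\begin{lemma}\label{Lem:squeeze}
Let $g>0$ and $T_g^+=T_g+E_g$. Then
$$
\begin{array}{rcccl}
T_g(x,y)&\preceq&\Gamma_{g,3}(x,y)&\preceq&T_g^+(x,y),\\
T_g(x,D(x,y))&\preceq&\Gamma_{g,2}(x,y)&\preceq&T_g^+(x,D(x,y)),\\
T_g(P,D(P,1))&\preceq&\Gamma_{g,1}(x,1)&\preceq&T_g^+(P,D(P,1)).
\end{array}
$$
\end{lemma}

\begin{proof}
Take a connected graph of genus $g$ and choose any embedding in $\Sigma_g$. Since
the genus is minimal, the embedding is a map~\cite{MT01}. Apply
Lemma~\ref{Lem:core}, and then forget the embeddings of the inserted pieces. The
graph is obtained from the core by replacing each edge with a planar network and
then attaching a rooted connected planar graph at each vertex. By
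Lemma~\ref{Lem:conn}(a), nothing is attached if the graph is 2-connected, and
the networks are single edges if it is 3-connected. Graphs with a wide core are
therefore counted at least once by the substitution into $T_g$. A given narrow
core with $n$ vertices and $m$ edges yields at most as many labelled graphs as
are counted by the substitution into $x^ny^m$. This proves the upper bounds.

Conversely, apply these operations to a graph $\cK$ counted by $T_g$. The result
is simple, has the required connectivity, embeds in $\Sigma_g$ and contains a
subdivision of $\cK$. So it has genus $g$. It has exactly one nonplanar block,
and $\cK$ is the only nonplanar 3-connected component of that block. By the
uniqueness of the decompositions into blocks and into 3-connected
components~\cite{Tut66}, we can recover $\cK$, the networks and the attached
graphs. This proves the lower bounds.
\end{proof}

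By Lemmas~\ref{Lem:squeeze} and~\ref{Lem:sub}, together with (\ref{kappa})
and~(\ref{Ttype}),
$$
\Gamma_{g,3}\mbox{ has type }(\eta_3,a_g,t_gb_3^{g-1}/4),\qquad
\Gamma_{g,2}\mbox{ has type }(\lambda_2,a_g,t_gB^{g-1}/4).
$$
We have already seen the second statement for $g=0$. The first also holds for
$g=0$. Indeed, Whitney's theorem gives $G_0(n,m;3)/n!=\Mh_0(n,m;3)/4m$, and (T1)
follows from the planar formula in Section~\ref{Sec:maps} and the bound
$\binom Nku^k\le(1+u)^N$ at the points $u_0,v_0$ of Lemma~\ref{Lem:binom}.

Since $a_g$ increases with $g$, graphs of smaller genus make a negligible
contribution to $G_{g,k}=\sum_{h\le g}\Gamma_{h,k}$. This proves
Theorem~\ref{Thm:graphs}(i,ii). For part~(iii) with $k=3,2$, apply
Lemma~\ref{Lem:sums}(a) at the point where the curve takes the value~1. The
solutions of $\eta_3(r)=1$ and $\lambda_2(t)=1$ are $\hat r=\sqrt7/2-1$ and
$\hat t\doteq0.62637$, so
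$$
x_3=\rho(\hat r),\quad\beta_3=b_3(\hat r),\qquad
x_2=\rho_2(\hat t),\quad\beta_2=B(\hat t).
$$

\section{From 2-connected graphs to the remaining cases}\label{Sec:all}

In this section $y=1$, and we omit it. Gim\'enez and Noy~\cite{GN09} proved
Theorem~\ref{Thm:graphs}(iii) for $g=0$ and $k=0,1$, with
\begin{gather*}
x_0=x_1=x_2e^{-G'_{0,2}(x_2)},\qquad
\beta_0=\beta_1=\beta_2\bigl(1-x_2G''_{0,2}(x_2)\bigr)^{5/2},\\
\alpha_1=1/(4\beta_1),\qquad\alpha_0=\alpha_1e^{G_{0,1}(x_1)}.
\end{gather*}
They also showed that $P(x_1)=x_2$ and that $\nu=x_1P'(x_1)/x_2$ equals
$1/(1-x_2G''_{0,2}(x_2))$. Now let $g>0$.

\medskip\noindent{\bf Connected graphs:}
Let $F(x)$ be either $T_g(x,D(x,1))$ or $T_g^+(x,D(x,1))$. As in the last
section, $f_m=x_2^m[x^m]F\sim t_g\beta_2^{g-1}m^{a_g-1}/4$. The probabilities
$\pi_k=x_1^k[x^k]P/x_2$ are $O(k^{-5/2})$ by the planar case, and have mean
$\nu$. By Lemma~\ref{Lem:renew}(b),
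$$
x_1^n\,[x^n]F(P(x))=\sum_mf_m\Pr(H_m=n)
\sim\frac{t_g}4\bigl(\beta_2\nu^{-5/2}\bigr)^{g-1}n^{a_g-1}.
$$
Since $\beta_2\nu^{-5/2}=\beta_1$, Lemma~\ref{Lem:squeeze} gives
\begin{equation}\label{conn}
x_1^n\,[x^n]\Gamma_{g,1}\sim\alpha_1\beta_1^g\,t_g\,n^{a_g-1}.
\end{equation}

\noindent{\bf All graphs:}
The genus of a graph is the sum of the genera of its
components~\cite{BHKY62}. Hence $\Gamma_{g,0}=G_{0,0}\,(\Gamma_{g,1}+L)$, where
$G_{0,0}=e^{G_{0,1}}$ and $L$ is a linear combination of products
$\Gamma_{h_1,1}\cdots\Gamma_{h_j,1}$ with $j\ge2$, all $h_i>0$ and
$\sum h_i=g$. In such a product some factor carries at least $n/j$ of the $n$
vertices, and $\sum a_{h_i}\le a_g-5/2$. So (\ref{conn}) gives
$x_1^n[x^n]L=O(n^{a_g-7/2}\log^gn)$, which is negligible.

Finally, $x_1^n[x^n]G_{0,0}=O(n^{-7/2})$. In the product with $G_{0,0}$, the terms
in which that factor carries more than $n/2$ vertices total
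$O(n^{a_g-7/2}\log n)$. Dominated convergence applies to the other terms, and so
$$
x_1^n\,[x^n]\Gamma_{g,0}\sim G_{0,0}(x_1)\,\alpha_1\beta_1^g\,t_g\,n^{a_g-1}
=\alpha_0\beta_0^g\,t_g\,n^{5g/2-7/2}.
$$
For both $k=1$ and $k=0$, graphs of smaller genus are again negligible.
Theorem~\ref{Thm:graphs} is proved.

\end{document}
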